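\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{Calibrated randomness criteria and the small-world threshold for visibility graphs over any alphabet}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study visibility graphs of $N$ independent uniform letters from an alphabet of size $q$, in a family that runs from the binary visibility graph ($q=2$) to the horizontal visibility graph of continuous noise ($q=\infty$). We prove that the expected mean path length is $N/(3q)+\frac43\ln\min(N,q)+O(1)$, uniformly in $N$ and $q$, and we identify its fluctuations up to an error bounded in $L^2$. The graph is therefore a small world exactly when $q$ is at least of order $N/\ln N$. For $q=2$ and $q=\infty$ the expectation is found in closed form. We also obtain the exact joint law of degree and clustering, and a joint central limit theorem with explicit covariances. This turns the three topological properties into a $\chi^2$ test of randomness with the correct asymptotic level, which Pearson's statistic does not have.
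\end{abstract}

\section{Introduction}
Visibility algorithms allow a time series to be studied as a network. Lacasa et al.\ introduced the visibility graph \cite{VG}. Luque et al.\ introduced the horizontal visibility graph (HVG) and found its degree and clustering distributions for continuous white noise \cite{HVG}. For its mean path length they gave the heuristic estimate $2\ln N$ and the numerical fit $1.3\ln N-1.7$. Ahadpour and Sadra defined the binary visibility graph (BVG) and proposed its degree distribution, clustering distribution and mean path length as randomness criteria, to be checked by $\chi^2$ tests \cite{AS}.

Since then, Gutin et al.\ have found the mean number of edges of the HVG of a random word \cite{GMS}, and Lacasa its degree distribution \cite{Lac}. Iacovacci and Lacasa suggested Pearson's test for motif frequencies \cite{IL}. For continuous data, Huang recently proved local convergence, the asymptotics of the maximum degree and a limit theorem for the edge boundary \cite{Hu}. Distances have been studied in related growth models. The continuous HVG is, apart from its boundary, the network of Ozik et al.\ \cite{OHO}, whose path length is known to grow at most logarithmically \cite{ZRC}. For random Apollonian networks of dimension $d\ge2$, the leading order of the typical distance was found by Albenque and Marckert ($d=2$) \cite{AM} and by Kolossv\'ary et al.\ \cite{KKV}. Setting $d=1$ formally in the latter result gives $\frac43\ln N$, so this constant was to be expected when there are no ties. To our knowledge, neither the mean path length in the presence of ties nor the joint null distribution of the three criteria has been determined.

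This paper determines both. Our main result is that the mean path length $L_N$ for $q$ letters satisfies
\begin{equation}\label{main}
\E L_N=\frac{N}{3q}+\frac43\ln\min(N,q)+O(1)\qquad(N\ge2,\ 2\le q\le\infty),
\end{equation}
with an absolute error bound and a matching description of the fluctuations. We also prove a joint limit theorem for the three criteria, in which $q$ may grow with $N$. For $q=2$ our results correct all three predictions of \cite{AS}. In particular, the BVG is not a small world.

Section 2 constructs the graphs. Section 3 treats degree (Theorem 1), clustering (Theorem 2) and path length (Theorems 3 and 4), and combines them into one test (Theorem 5). Each theorem is stated after its derivation. Section 4 gives an outlook.

\section{Construction of the ordinal visibility graph}
Let $(x_i)$ be a real sequence, with one node for each index. The visibility graph joins $i<j$ if every intermediate point $(n,x_n)$ lies strictly below the segment from $(i,x_i)$ to $(j,x_j)$. The HVG joins them if $x_n<\min(x_i,x_j)$ for all $i<n<j$. We define the \emph{ordinal visibility graph} (OVG) by the rule
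\begin{equation}\label{rule}
x_n\le\min(x_i,x_j)\quad\text{and}\quad x_n<\max(x_i,x_j)\qquad\text{for all }i<n<j .
\end{equation}
For bits, (\ref{rule}) reads $x_n=0$ and $x_i+x_j>x_n$, which is the BVG rule of \cite{AS}. Without ties it is the HVG rule, and the HVG is always a subgraph of the OVG.

The OVG consists of those visibility edges that survive every strictly increasing recoding of the values. Indeed, (\ref{rule}) implies visibility. Conversely, a value $x_n\ge\max(x_i,x_j)$ always blocks, and a value strictly between $x_i$ and $x_j$ blocks once it is recoded close enough to the larger one.

For letters in $\{0,\dots,q-1\}$ we call $y_i=q-x_i$ the \emph{level} of $i$, so level 1 is the highest. An \emph{arch} is an interval $[a,b]$ whose interior nodes are strictly lower than both ends. In both the HVG and the OVG the following facts are immediate.
\begin{itemize}
\item[(a)] The graph of a block of consecutive letters is the induced subgraph.
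\item[(b)] The ends of an arch are adjacent, and no edge joins its interior to a node outside it.
\item[(c)] No edge passes over a node of level 1.
\end{itemize}

A node never blocks two higher nodes, so the graph can be built from the top down, as in \cite{OHO,Hu} for data without ties. \emph{Stage $m$} is the graph of the subsequence of levels at most $m$. Stage 1 is a path. Suppose that stage $m$ inserts $c_1,\dots,c_r$, $r\ge1$, in the gap between consecutive nodes $a,b$ of stage $m-1$. The HVG then gains the path $a\,c_1\cdots c_r\,b$. The OVG gains this path and all edges $ac_i$ and $c_ib$.

The \emph{mark} $M(u)=(k,\tau)$ of a node consists of its degree and the number of triangles containing it. All marks at stage 1 are $(2,0)$. An insertion adds a vector $\gamma_r$ to the marks of $a$ and $b$, and gives $c_i$ the mark $\nu_{r,i}$. With $\epsilon=\one_{i>1}+\one_{i<r}$,
\begin{equation}\label{marks}
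\begin{array}{lll}
\text{OVG:}&\gamma_r=(r,(2r-1)_+),&\nu_{r,i}=(2+\epsilon,1+2\epsilon),\\[2pt]
\text{HVG:}&\gamma_r=(\one_{r\ge1},\one_{r=1}),&\nu_{r,i}=(2,\one_{r=1}).
\end{array}
\end{equation}

\section{Topological properties of the OVG and the HVG}
We work under the following conventions.
\begin{description}
\item[Null hypothesis:] The letters $x_i$, $i\in\mathbb Z$, are independent and uniform on $q\ge2$ values. A fair bit stream read in words of $b$ bits has $q=2^b$. By $q=\infty$ we mean a continuous law, with $1/q=0$ and no node of level 1.
\item[Observation:] We observe the OVG or the HVG of $x_1,\dots,x_N$. Statements apply to both unless one is named.
\item[Constants:] The constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or $q$. We write $\|\cdot\|_p$ for the $L^p$ norm and $H_n$ for the harmonic numbers.
\end{description}

For finite $q$, stage $m$ is the graph of a uniform sequence on $m$ letters. It arises from stage $m-1$ by inserting in each gap an independent number of nodes, with law
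\begin{equation}\label{geom}
\Pp(G_m=r)=(1-1/m)\,m^{-r},\qquad r\ge0 .
\end{equation}
For a node $u$ and $2\le m\le q$, let $G_m^+$ count the nodes of level $m$ to the right of $u$ before the first node of level less than $m$. Define $G_m^-$ in the same way on the left. These variables have law (\ref{geom}) and are independent of each other and of $y_u$. To see this, read the letters of level at most $m$ in order. Each has level $m$ with probability $1/m$. The first one that does not is uniform on the levels $1,\dots,m-1$, independently of what was read before, and it is the first letter relevant to $G^\pm_{m-1}$.

\subsection{Degree distribution}
We treat whole marks, so that the results also serve for clustering. For a bounded function $\varphi$ of the mark put $f_q(\varphi)=\E\varphi(M(0))$, the mark being taken in the bi-infinite graph.

\paragraph{Step 1: the law at one node.} A node of level $j$ has mark
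\begin{equation}\label{onemark}
\nu_{1+G_j^-+G_j^+,\,1+G_j^-}+\sum_{m=j+1}^q\bigl(\gamma_{G_m^-}+\gamma_{G_m^+}\bigr),
\end{equation}
where the first term is replaced by $(2,0)$ if $j=1$. For the OVG this gives
\begin{equation}\label{deg}
\sum_kP(k)s^k=\frac{s^2}{q}\left[\prod_{m=2}^q\Bigl(\frac{m-1}{m-s}\Bigr)^2+\sum_{j=2}^q\Bigl(\frac{j-1+s}{j}\Bigr)^2\prod_{m=j+1}^q\Bigl(\frac{m-1}{m-s}\Bigr)^2\right].
\end{equation}
For the BVG, $P(k)=(k-1)2^{-k-1}+\frac18\binom{2}{k-2}$. Thus $P(3)=\frac{12}{32}$ and $P(4)=\frac7{32}$, where \cite{AS} has $\frac{10}{32}$ and $\frac9{32}$.

At $s=5/4$ the term of level $j$ in the bracket is $\lesssim(q/j)^{1/2}$. Hence every moment of the degree is bounded uniformly in $q$, in the OVG and therefore in the HVG. This includes $q=\infty$, where $P(k)=\frac13(\frac23)^{k-2}$ \cite{HVG}.

\paragraph{Step 2: reduction to finite range.} An edge from $0$ to a node beyond $R$ requires that $x_1,\dots,x_R\le x_0$ and that none of $1,\dots,R$ has level 1. This has probability at most $\frac2q\sum_{i<q}(i/q)^R\le 2/(R+1)$, and the last bound also holds for $q=\infty$. There are two consequences. First, the expected number of nodes whose marks in the finite and bi-infinite graphs differ is $O(\ln N)$. Second, let $B_r$ be the ball of graph radius $r$ about $0$. Union bounds at the successive scales $R^{1/3}$, $R^{2/3}$ and $R$ give $\Pp(B_3\not\subset[-R/2,R/2])\lesssim R^{-1/3}$.

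We also have $\E|B_2|^4\lesssim1$. Indeed $|B_2|\le1+\sum_{a\sim0}\deg a$, and
\[
\Bigl(\sum_{a\sim0}\deg a\Bigr)^4\le(\deg0)^3\sum_{a\sim0}(\deg a)^4\le\sum_{a\sim0}\bigl((\deg 0)^7+(\deg a)^7\bigr).
\]
By stationarity the right side has mean $2\E(\deg0)^8$.

Let $|\varphi|\le1$ and $F(u)=\varphi(M(u))$. Let $F^R(u)$ be the same quantity computed in the window $[u-R,u+R]$. Resample $x_0$, and let $B_r'$ denote the balls in the new graph. An edge that is present in only one version is either incident to $0$, or has $0$ as its only blocker in the other version. In the second case the visibility rule shows that both of its ends are adjacent to $0$ in that other version. So all changed edges have their ends in $B_1\cup B_1'$, and $F,F^R$ can change only on $B_2\cup B_2'$. If $B_3\cup B_3'\subset[-R/2,R/2]$, then $F=F^R$ on $B_2\cup B_2'$ in both versions.

The Efron--Stein inequality \cite{ES} bounds the variance of a square-integrable function of independent variables by half the sum of the mean squared changes caused by resampling one variable. With stationarity and Cauchy--Schwarz it gives
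\begin{equation}\label{trunc}
\Var\sum_{u=1}^N(F-F^R)(u)\lesssim N\,\E\bigl[|B_2\cup B_2'|^2\,\one_{B_3\cup B_3'\not\subset[-R/2,R/2]}\bigr]\lesssim NR^{-1/6},
\end{equation}
and likewise $\Var\sum_{u\le N}F(u)\lesssim N$. The sequence $F^R$ is stationary and $2R$-dependent. By (\ref{trunc}), the limits
\begin{align*}
\Sigma_q(\varphi,\varphi')&=\lim_N\tfrac1N\Cov\Bigl(\sum_{u\le N}\varphi(M(u)),\sum_{u\le N}\varphi'(M(u))\Bigr),\\
\Lambda_q(\varphi)&=\lim_N\tfrac1N\Cov\Bigl(\sum_{u\le N}\varphi(M(u)),\sum_{u\le N}\one_{y_u=1}\Bigr)
\end{align*}
therefore exist, are continuous in the supremum norm, and are approximated uniformly in $q$ by their truncated versions. Ties disappear from a fixed window as $q\to\infty$, so $\Sigma_q\to\Sigma_\infty$.

We use the following central limit theorem, a consequence of the Berry--Esseen bounds in \cite{CS}. Suppose the rows of a centred array are $d$-dependent with $d$ fixed, the entries are bounded by constants tending to $0$, the sums of their variances are bounded, and the variances of the row sums tend to $\sigma^2$. Then the row sums converge in law to $\mathcal N(0,\sigma^2)$. Apply it to $F^R$ and let $R\to\infty$, using (\ref{trunc}). This proves joint asymptotic normality of the statistics
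\[
\xi_N(\varphi)=N^{-1/2}\sum_{u=1}^N\bigl(\varphi(M_N(u))-f_q(\varphi)\bigr),
\]
where $M_N$ is the mark in the observed graph.

\paragraph{Step 3: the covariances.} It suffices to treat monomials $\chi(k,\tau)=s^kt^\tau$ and $\chi'(k,\tau)=s'^kt'^\tau$, with $0\le s,s'<1$ and $0\le t,t'\le1$, and then to extract coefficients. Put $e_m=\E\chi(M(0))\chi'(M(1))$ for $m$ letters. By reflection, $e_m$ is symmetric in $\chi,\chi'$. For the passage from $m-1$ to $m$ write $G=G_m$ and
\[
f=f_{m-1}(\chi),\quad X=\chi(\gamma_G),\quad g=\E X,\quad \Phi=2gfX+\sum_{i=1}^G\bigl(\chi(\nu_{G,i})-f_m(\chi)\bigr).
\]
Primes refer to $\chi'$, and $\rho=\Cov(X,X')$. There are $m/(m-1)$ nodes of stage $m$ per old gap. Counting nodes and consecutive pairs gap by gap gives
\begin{align}
\tfrac m{m-1}f_m(\chi)&=g^2f+\E\sum_{i\le G}\chi(\nu_{G,i}),\label{rf}\\
\tfrac m{m-1}e_m&=\tfrac{m-1}{m}gg'e_{m-1}+\E\Bigl[\one_{G\ge1}\bigl(gfX\chi'(\nu_{G,1})+g'f'X'\chi(\nu_{G,G})\bigr)\Bigr]\nonumber\\
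&\qquad+\E\sum_{i<G}\chi(\nu_{G,i})\chi'(\nu_{G,i+1}).\label{re}
\end{align}

Now sum $\chi(M)-f_m(\chi)$ over the nodes of stage $m$ from one node of level 1 to the $n$th following one. The number of terms is $nm+O(m\sqrt n)$ in $L^4$. The terms are bounded, so by the ergodic theorem the sum differs from a sum of exactly $nm$ terms by $o(\sqrt n)$ in $L^2$, for fixed $m$. The covariance of two such sums is thus $nm\Sigma_m+o(n)$.

Condition on stage $m-1$, and let $a_i$ be the value of $\chi$ at its $i$th node. After the insertions this value becomes $a_iX_{i-1}X_i$, where $X_i$ belongs to the gap $(i,i+1)$. By (\ref{rf}), up to boundary terms the sum equals
\[
g^2\sum_i(a_i-f)+\sum_i\bigl[\Phi_i-\E\Phi+g(a_i+a_{i+1}-2f)(X_i-g)\bigr]+\sum_ia_i(X_{i-1}-g)(X_i-g).
\]
The first sum is the conditional mean. The terms of the other two sums are conditionally centred and mutually orthogonal. In the same way, the centred count of nodes of level 1 equals $\sum_i(\one_{y_i=1}-\frac1{m-1})$ minus $1/m$ times the sum of the centred insertion numbers. Take covariances and use that $a_i+a_{i+1}-2f$ has mean zero:
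\begin{align}
\tfrac m{m-1}\Sigma_m&=(gg')^2\Sigma_{m-1}+\Cov(\Phi,\Phi')+\rho^2f_{m-1}(\chi\chi')\nonumber\\
&\qquad+2gg'\rho\bigl[f_{m-1}(\chi\chi')+e_{m-1}-2ff'\bigr],\label{rS}\\
\tfrac m{m-1}\Lambda_m&=g^2\Lambda_{m-1}-\tfrac1m\Cov(\Phi,G).\label{rL}
\end{align}
The initial values are $f_1(\chi)=s^2$, $e_1=(ss')^2$ and $\Sigma_1=\Lambda_1=0$. Every expectation here is an elementary sum over the geometric law (\ref{geom}).

\paragraph{Step 4: the continuous limit.} Take $t=t'=1$. As $m\to\infty$,
\[
g=1-\frac{1-s}m+O(m^{-2}),\qquad \rho=\frac{(1-s)(1-s')}m+O(m^{-2}).
\]
A recursion $z_m=(1-a/m+O(m^{-2}))z_{m-1}+(b+o(1))/m$ with $a>0$ has limit $b/a$. With $p(s)=1/(3-2s)$, equations (\ref{rf}) and (\ref{re}) therefore give
\[
f_m\to s^2p(s),\qquad e_m\to(ss')^2\,\frac{sp(s)+s'p(s')}{4-s-s'} .
\]
The difference between the values of $\Phi$ at $G=1$ and $G=0$ tends to $s^2[2(s-1)p(s)+1-p(s)]=0$. Hence $\Cov(\Phi,\Phi')=o(1/m)$, and (\ref{rS}) has the above form with $a=5-2s-2s'$. We have proved the following.

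\begin{theorem}
Let $q=q(N)$ tend to $q_*\in\{2,3,\dots,\infty\}$. Any finitely many of the statistics $\xi_N(\varphi)$ converge jointly to a centred Gaussian vector with covariance $\Sigma_{q_*}$. For finite $q_*$ the covariance is given by (\ref{rf})--(\ref{rS}). For $q_*=\infty$, the limiting covariances $\sigma_{kl}$ of the normalized numbers of nodes of degrees $k$ and $l$ are given by
\begin{equation}\label{cont}
\sum_{k,l\ge2}\sigma_{kl}s^{k-2}s'^{\,l-2}=\frac{2(1-s)(1-s')}{5-2s-2s'}\left[p(ss')+\frac{sp(s)+s'p(s')}{4-s-s'}-2p(s)p(s')\right].
\end{equation}
\end{theorem}

Two values can be checked independently. Equation (\ref{cont}) gives $\sigma_{22}=2/45$, the classical variance constant for the number of local minima of a random permutation. For the BVG, (\ref{rS}) gives $\sigma_{22}=5/16$, which also follows from $\one_{\deg u=2}=x_{u-1}x_{u+1}$.

The multinomial values would be $2/9$ and $3/16$. So Pearson's statistic for the two cells $k=2$ and $k>2$ tends to $\frac15\chi^2_1$ for continuous data and to $\frac53\chi_1^2$ for the BVG. At nominal level $5\%$ it rejects a perfect bit source with limiting probability about $13\%$.

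\subsection{Local clustering coefficient distribution}
A node with mark $(k,\tau)$ has clustering coefficient $C=\tau/\binom k2$. For continuous data $\tau=k-1$ \cite{HVG}, so clustering adds nothing to the degree. With ties, $\tau$ is not a function of $k$, and the joint law is needed.

The terms of (\ref{onemark}) are independent. Let $\alpha_j$ be the generating function of the first term divided by $s^2$, so that $\alpha_1=1$. Let $g_m$ be the generating function of $\gamma_{G_m}$. From (\ref{marks}) and (\ref{geom}), for $j,m\ge2$,
\[
\begin{array}{lll}
\text{OVG:}&\alpha_j=t\Bigl(\dfrac{j-1+st^2}{j}\Bigr)^2,&g_m=\dfrac{m-1}m\Bigl(1+\dfrac{st}{m-st^2}\Bigr),\\[10pt]
\text{HVG:}&\alpha_j=1+(t-1)\Bigl(\dfrac{j-1}j\Bigr)^2,&g_m=\dfrac{m-1}m+\dfrac{s\,(1+(m-1)t)}{m^2}.
\end{array}
\]
Averaging over the level $j$ gives the result.

\begin{theorem}
For finite $q$,
\[
\E\,s^kt^\tau=\frac{s^2}q\sum_{j=1}^q\alpha_j\prod_{m=j+1}^qg_m^2 .
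\]
In particular, the marks of the BVG have the following law.
\[
\begin{array}{c|cccccc}
(k,\tau)&(2,0)&(2,1)&(3,3)&(4,5)&(k,2k-5),\ k\ge3&(k,2k-6),\ k\ge4\\ \hline
\text{probability}&1/8&1/8&1/4&1/8&2^{-k}&(k-3)\,2^{-k-1}
\end{array}
\]
\end{theorem}

Thus the BVG has $\Pp(C=1)=\frac38$, $\Pp(C=\frac56)=\frac18$ and $\Pp(C=0)=\frac18$. The values in \cite{AS} are $\frac{18}{32}$, $\frac9{32}$ and $0$. The indicator of any range of $C$ is a bounded function of the mark, so Theorem 1 also calibrates clustering histograms.

\subsection{Long distance visibility, mean degree, mean path length}
In the BVG, two nodes at separation $n\ge2$ are adjacent with probability $3\cdot2^{-n-1}$. For general $q$, stage $m\ge2$ adds on average $(2+1/m)/q$ edges per letter to the OVG and $(2-1/m)/q$ to the HVG. The mean degrees are therefore $4+2(H_q-2)/q$ and $4-2H_q/q$ (compare \cite{GMS}). These quantities do not determine the mean path length
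\[
L_N=\binom N2^{-1}\sum_{1\le u<v\le N}d_N(u,v),
\]
where $d_N$ is the distance in the observed graph. We show that a shortest path essentially climbs from $u$, crosses the nodes of level 1, and descends to $v$. In Steps 1--4, $q$ is finite.

\paragraph{Step 1: the cost of climbing.} Let $I_m(u)$ be the smallest interval containing $u$ whose ends have level at most $m$. It is $\{u\}$ for $m\ge y_u$ and an arch otherwise, and it grows as $m$ decreases. Let $h_m(u)$ be the OVG distance from $u$ to the nearer end of $I_m(u)$. Call $I_m(u)$ \emph{balanced} if both ends are at distance $h_m$. Otherwise the farther end is at distance $h_m+1$, by (b).

Condition on $y_u=j\ge2$. Then $h_{j-1}=1$ and $I_{j-1}$ is balanced. For $2\le m<j$, the right or left end is replaced in passing from $I_m$ to $I_{m-1}$ exactly when $G_m^+\ge1$ or $G_m^-\ge1$, respectively. These events are independent and have probability $1/m$. A new end is adjacent in the OVG to both old ends, so by (b) its distance from $u$ is exactly $h_m+1$. There are three cases.
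\begin{itemize}
\item If no end is replaced, nothing changes.
\item If every end at distance $h_m$ is replaced, then $h_{m-1}=h_m+1$ and $I_{m-1}$ is balanced.
\item In the remaining case, $h_{m-1}=h_m$ and $I_{m-1}$ is unbalanced.
\end{itemize}
This is an analogue, allowing ties, of the coupon-collector description of distances in \cite{AM,KKV}. Let $\beta_m$ be the probability that $I_m$ is balanced, and let $\theta_m=\Pp(h_{m-1}=h_m+1)$. Then
\[
\theta_m=\frac1{m^2}+(1-\beta_m)\frac{m-1}{m^2},\qquad \beta_{m-1}=\Bigl(1-\frac1m\Bigr)^2\beta_m+\theta_m .
\]
It follows that $\theta_m=\frac2{3m}+\frac13(\beta_{m-1}-\beta_m)+O(m^{-2})$. The middle term telescopes, so
\[
\E[h_m(u)\mid y_u=j]=\tfrac23\ln_+(j/m)+O(1),
\]
which is trivially true for $j\le m$ as well. Now $|\ln(q/m)-\ln_+(j/m)|\le\ln(q/j)$, and the average of $\ln(q/j)$ over $j$ is at most 1. Hence
\begin{equation}\label{climb}
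\E h_m(u)=\tfrac23\ln(q/m)+O(1),\qquad1\le m\le q .
\end{equation}

\paragraph{Step 2: ties and large arches.} Let $r_m$ be the number of nodes of level $m$ in the interior of $I_{m-1}(u)$. It equals $G_m^-+G_m^+$ for $m<y_u$, one more than this for $m=y_u$, and $0$ for $m>y_u$. Define
\[
Q(u)=\sum_{m=2}^q(r_m-1)_+,\qquad J_{m,l}(u)=\#\{i:\ m<i\le l,\ r_i\ge1\}.
\]
Given $y_u$, the $r_m$ are independent. For $m<y_u$ we have $\Pp(r_m\ge1)\le2/m$ and $\E(r_m-1)_+^2\lesssim m^{-2}$. The single term $m=y_u$ has bounded moments. Therefore, for $m\le l$,
\begin{equation}\label{QJ}
\|Q\|_2\lesssim1,\qquad \|J_{m,l}\|_4\lesssim1+\ln(l/m),\qquad 0\le h_m-h_l\le J_{m,l}.
\end{equation}

The variable $Q$ controls the difference between the two graphs. In the HVG, a new end of $I_{m-1}$ can be reached from either end of $I_m$ in at most $r_m$ steps within $I_{m-1}$, compared with one step in the OVG. By induction on decreasing $m$,
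\begin{equation}\label{hv}
\text{each end of $I_m(u)$ is joined to $u$ by an HVG path in $I_m(u)$ of length at most $h_m+1+Q$.}
\end{equation}

Put $\kappa=\lceil q/N\rceil$, so that $\frac12\min(N,q)\le q/\kappa\le\min(N,q)$. Put $m_i=\min(2^i\kappa,q)$. Below, $i$ ranges over the integers $i\ge0$ with $m_i<q$. For these, $2^i\le N$ and $m_i/q\ge2^i/N$. For $\delta>0$ it follows that
\begin{equation}\label{tail}
\Pp\bigl(I_{m_i}(u)\not\subset(u-\delta,u+\delta)\bigr)\le2(1-m_i/q)^{\lceil\delta\rceil}\le2e^{-2^i\delta/N}.
\end{equation}
Let $l$ be the least index $l\ge\kappa$ with $I_l(u)\subset(u-\delta,u+\delta)$. It exists because $I_q(u)=\{u\}$. Set $K(u,\delta)=J_{\kappa,l}(u)$. The range $(m_i,m_{i+1}]$ contributes to $K$ only on the event in (\ref{tail}). H\"older's inequality and (\ref{QJ}) give, for $\delta\le N$,
\begin{equation}\label{K}
\|K(u,\delta)\|_2\lesssim\sum_{i\ge0}e^{-2^i\delta/(4N)}\lesssim1+\ln(N/\delta).
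\end{equation}

\paragraph{Step 3: the distance between two nodes.} Fix $1\le u<v\le N$ and put
\[
\delta=\min\{u,\ N+1-v,\ (v-u)/2\}.
\]
With $l$ as above, write $[a,b]=I_l(u)$, $h=h_l(u)$, $K=K(u,\delta)$ and $Q=Q(u)$. Define $[a',b']$, $h'$, $K'$, $Q'$ from $v$ in the same way. Both intervals lie in $[1,N]$, and $b<a'$. Also $0\le h_\kappa(u)-h\le K$, and similarly for $v$.

Let $Z$ be the number of nodes of level 1 in $[u,v]$. By (b), a path from $u$ to $v$ takes at least $h$ steps up to its first visit to $\{a,b\}$, and at least $h'$ steps after its last visit to $\{a',b'\}$. By (c) it visits all $Z$ nodes, and none of them is interior to an arch. Hence
\begin{equation}\label{low}
d_N(u,v)\ge h+h'+Z-1 .
\end{equation}

For the upper bound we build an HVG path. Let $T$ be the number of nodes attaining the maximum of $x$ on $[u,v]$. They all lie in $[b,a']$. Let $Y$ be the number of nodes of $[1,N]$ with level in $\{2,\dots,\kappa\}$.

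Go from $u$ to $b$ using (\ref{hv}). Then step repeatedly to the next node on the right that is at least as high, until the first maximum is reached. These steps are HVG edges. A node from which such a step starts has some level $m$ with $2\le m\le l$. No node from $u$ up to it is higher, so it is one of the $r_m$ nodes of level $m$ inside $I_{m-1}(u)$. The number of these nodes with $m>\kappa$ is thus at most $\sum_{\kappa<m\le l}r_m\le K+Q$. The others are counted by $Y$. Do the same from $v$ leftwards, and join the first maximum to the last by $T-1$ edges. With $T_0=T\one_{Z=0}$ we have $T=Z+T_0$, and so
\begin{equation}\label{up}
d_N(u,v)\le h+h'+Z+1+K+K'+2Q+2Q'+Y+T_0 .
\end{equation}

The variable $Y$ is binomial with mean $N(\kappa-1)/q<1$, so $\|Y\|_2\lesssim1$. If $n=v-u+1\ge3$, then
\[
\E\,T_0(T_0-1)=\frac{n(n-1)}{q^2}\sum_{j=1}^{q-1}\Bigl(1-\frac jq\Bigr)^{n-2}\le\frac{n(n-1)}{q^2\,(e^{(n-2)/q}-1)}\le\frac{2n(n-1)}{(n-2)^2}\le12 .
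\]
If $n=2$, then $T_0\le2$. Combining (\ref{QJ}) and (\ref{K})--(\ref{up}) gives
\[
\bigl\|d_N(u,v)-Z-h_\kappa(u)-h_\kappa(v)\bigr\|_2\lesssim1+\ln(N/\delta).
\]
Since $\sum_{n\le N}\ln(N/n)\le N$, the right side has bounded average over all pairs. By Minkowski's inequality,
\begin{equation}\label{avg}
\Bigl\|L_N-\sum_{n=1}^Nw_n\one_{y_n=1}-\frac2N\sum_{u=1}^Nh_\kappa(u)\Bigr\|_2\lesssim1,\qquad w_n=\frac{n(N+1-n)-1}{\binom N2}.
\end{equation}
Here $w_n$ is the fraction of pairs with $u\le n\le v$. Direct summation gives $\sum w_n=(N+4)/3$ and $\sum w_n^2=\frac2{15}N+O(1)$.

\paragraph{Step 4: concentration of the climbing cost.} Write $h_\kappa=\sum_i\eta_i$ with $\eta_i=h_{m_i}-h_{m_{i+1}}$. By (\ref{QJ}), $\|\eta_i\|_4\lesssim1$. The product of $\eta_i(u)$ with the indicator of $I_{m_i}(u)\subset(u-\delta,u+\delta)$ depends only on the letters in that window. By (\ref{tail}), it differs from $\eta_i(u)$ by $O(e^{-2^i\delta/(4N)})$ in $L^2$. For $\delta=|u-v|/2$ the windows of $u$ and $v$ are disjoint, whence
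\[
|\Cov(\eta_i(u),\eta_i(v))|\lesssim e^{-2^i|u-v|/(8N)} .
\]
So $\frac1N\sum_u\eta_i(u)$ has variance $\lesssim N^{-1}+2^{-i}\lesssim2^{-i}$. The standard deviations are summable over $i$, and thus $\frac1N\sum_uh_\kappa(u)$ has bounded variance. Its mean is $\frac23\ln\min(N,q)+O(1)$ by (\ref{climb}).

Substituting in (\ref{avg}) proves the next theorem for finite $q$. The case $q=\infty$ follows by letting $q\to\infty$ with $N$ fixed.

\begin{theorem}
There is an absolute constant $c$ such that, for all $N\ge2$ and $2\le q\le\infty$, in both the OVG and the HVG,
\[
L_N=\frac N{3q}+\frac43\ln\min(N,q)+\sum_{n=1}^Nw_n\Bigl(\one_{y_n=1}-\frac1q\Bigr)+\varepsilon_{N,q},\qquad \E\,\varepsilon_{N,q}^2\le c .
\]
In particular, (\ref{main}) holds and $\Var L_N\lesssim1+N/q$. Along any sequence $q=q(N)$, we have $\E L_N=O(\ln N)$ if and only if $N/q=O(\ln N)$. If $N/(q\ln N)\to a\in[0,\infty)$, then $L_N/\ln N\to(4+a)/3$ in $L^2$.
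\end{theorem}

\paragraph{Step 5: exact values for $q=2$ and $q=\infty$.} In the BVG, $d_N(u,v)$ is one plus the number of ones strictly between $u$ and $v$, with one exception. Two non-consecutive zeros of the same run are at distance 2 if the word contains a one, and at distance $v-u$ if it does not. Hence
\begin{equation}\label{bin}
\binom N2\E L_N=\binom N2+\frac12\binom N3+\sum_{n=2}^{N-1}\frac{N-n}{2^{n+1}}+2^{-N}\binom{N-1}3 .
\end{equation}

For $q=\infty$ we split at the maximum, as is standard for binary search trees \cite{Ne}. Consider a block of $n$ values with $j\in\{0,1,2\}$ \emph{flanks}, that is, extra nodes placed at its ends and higher than all its values. We use generating functions $\sum_n(\cdot)z^n$ of the following expectations:
\begin{itemize}
\item $A$: the number of nodes of the block strictly nearer to a specified one of two flanks;
\item $D_j$ ($j=1,2$): the sum of the distances from the nodes of the block to a specified flank;
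\item $W_j$: the sum of the distances over pairs of nodes of the block.
\end{itemize}
The position $o$ of the maximum is uniform. It splits the block into two independent blocks, each having $o$ as a flank. By (b), distances within a flanked sub-block are unaffected by the rest of the graph.

Suppose there are two flanks $a<b$. A node is strictly nearer to $a$ than to $b$ exactly when it lies in the left sub-block and is not strictly nearer to $o$ than to $a$. A node $v$ of the right sub-block has $d(v,a)=1+\min(d(v,o),d(v,b))$. For $u<o<v$ we have $d(u,v)=d(u,o)+d(o,v)$, except that the distance is one less when $u$ is strictly nearer to $a$ and $v$ is strictly nearer to $b$ than to $o$. With fewer than two flanks, $o$ separates the two sides. Put $\omega=1-z$, and let primes now denote $d/dz$. These observations give
\begin{align*}
A'&=\frac z{\omega^3}-\frac A\omega,& W_2'&=\frac{2W_2}\omega+\frac{2D_2}{\omega^2}-A^2,\\
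D_2'&=\frac{2D_2-A}\omega+\frac1{\omega^3},& W_1'&=\frac{W_1+W_2}\omega+\frac{D_1+D_2}{\omega^2},\\
D_1'&=\frac{D_1+D_2}\omega+\frac1{\omega^3},& W_0'&=\frac{2W_1}\omega+\frac{2D_1}{\omega^2}.
\end{align*}
All six functions vanish at $z=0$. With $\lambda=-\ln\omega$, successive integration yields
\begin{align*}
A&=\frac1{3\omega^2}-\frac1{2\omega}+\frac\omega6,\\
D_2&=\frac{6\lambda+4}{9\omega^2}-\frac1{2\omega}+\frac\omega{18},\\
D_1&=\frac{6\lambda+7}{9\omega^2}-\frac{2\lambda+3}{4\omega}-\frac\omega{36},\\
W_2&=\frac{12\lambda-5}{9\omega^3}+\frac{16-30\lambda}{45\omega^2}+\frac1{4\omega}-\frac\omega{18}+\frac{\omega^3}{180},\\
W_1&=\frac{4\lambda-1}{3\omega^3}+\frac{49-210\lambda}{180\omega^2}+\frac{4\lambda+1}{16\omega}-\frac1{36}+\frac\omega{36}-\frac{\omega^3}{720},\\
W_0&=\frac{36\lambda-4}{27\omega^3}+\frac{16-75\lambda}{45\omega^2}+\frac{4\lambda-3}{8\omega}-\frac\lambda9+\frac29-\frac\omega{18}+\frac{\omega^3}{1080}.
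\end{align*}
The coefficients of $z^N$ in $\lambda$, $\lambda/\omega$, $\lambda/\omega^2$ and $\lambda/\omega^3$ are, in order,
\[
\frac1N,\qquad H_N,\qquad (N+1)H_N-N,\qquad \binom{N+2}2H_N-\frac{3N^2+5N}4 .
\]
Extracting the coefficient of $W_0$, and evaluating the sum in (\ref{bin}), we obtain the following.

\begin{theorem}
For the BVG and $N\ge2$,
\[
\E L_N=\frac{N+4}6+\binom N2^{-1}\left[\frac{N-3}4+2^{-N}\left(1+\binom{N-1}3\right)\right].
\]
For the HVG of continuous data and $N\ge4$,
\[
\E L_N=\binom N2^{-1}\left[\frac{4N^2+2N+1}6H_N-\frac{29N^2}{27}+\frac{2N}{15}-\frac{181}{1080}-\frac1{9N}\right].
\]
The latter equals $\frac43(\ln N+\gamma_{\rm E})-\frac{58}{27}+O(\ln N/N)$, where $\gamma_{\rm E}$ is Euler's constant.
\end{theorem}

As a check, the last bracket equals $17/2$ at $N=4$. Directly, the pairs at separations $1$, $2$ and $3$ contribute $3$, $\frac{10}3$ and $\frac{13}6$, with the same total.

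\paragraph{Step 6: the joint criterion.} For $q=o(N)$ define
\[
\zeta_N=\frac{L_N-N/(3q)-\frac43\ln q}{\sigma_N},\qquad \sigma_N^2=\frac{2N(q-1)}{15q^2}.
\]
Then $\sigma_N\to\infty$. By Theorem 3, $\zeta_N$ differs from $\sigma_N^{-1}\sum w_n(\one_{y_n=1}-1/q)$ by $o(1)$ in $L^2$, and the variance of this sum tends to 1. Any linear combination of it with the truncated statistics of Section 3.1 satisfies the hypotheses of the central limit theorem quoted there.

It remains to find the cross covariance. Put $\Lambda_q^R=\sum_{|n|\le R}\Cov(F^R(0),\one_{y_n=1})$. Each term of this sum is $O(1/q)$, and $|w_{n+1}-w_n|\lesssim1/N$. For fixed $R$, the covariance of the weighted sum with $N^{-1/2}\sum_uF^R(u)$ is therefore $\Lambda_q^R\sqrt N/(3\sigma_N)+o(1)$. This tends to zero if $q\to\infty$. Letting $R\to\infty$ by (\ref{trunc}) completes the proof of the last result.

\begin{theorem}
Let $q=q(N)=o(N)$ tend to $q_*\in\{2,3,\dots,\infty\}$. Let $\varphi_1,\dots,\varphi_r$ be bounded functions of the degree and the clustering coefficient. Then
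\[
V_N=(\xi_N(\varphi_1),\dots,\xi_N(\varphi_r),\zeta_N)
\]
converges in law to $\mathcal N(0,\Omega)$, where for $i,j\le r$
\[
\Omega_{ij}=\Sigma_{q_*}(\varphi_i,\varphi_j),\qquad \Omega_{i,r+1}=q_*\sqrt{\frac5{6(q_*-1)}}\;\Lambda_{q_*}(\varphi_i),\qquad\Omega_{r+1,r+1}=1 .
\]
Here $\Lambda$ is given by (\ref{rL}), and $\Omega_{i,r+1}=0$ if $q_*=\infty$. Consequently, with $\Omega^+$ the Moore--Penrose inverse, $V_N^{\mathsf T}\Omega^+V_N$ converges in law to $\chi^2$ with $\operatorname{rank}\Omega$ degrees of freedom.
\end{theorem}

If $\zeta_N$ is omitted, Theorem 1 gives the same conclusion without the condition $q=o(N)$.

For example, let $N_2$ be the number of nodes of degree 2 in the BVG, and put $\xi=(N_2-N/4)/\sqrt N$ and $\zeta=(L_N-N/6)/\sqrt{N/30}$. The recursions give $\Sigma_2=\frac5{16}$ and $\Lambda_2=\frac14$. The two criteria thus have limiting correlation $\sqrt{2/3}$, and
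\[
\zeta^2+\frac{48}5\Bigl(\xi-\sqrt{5/24}\,\zeta\Bigr)^2\ \longrightarrow\ \chi^2_2\quad\text{in law}.
\]

\section{Conclusion and outlook}
The binary visibility graph and the horizontal visibility graph of continuous noise are the two ends of one family. Throughout this family, and also for the HVG with ties, the mean path length is the sum of a linear term, caused by occurrences of the highest letter, and a logarithmic climbing term. The two are comparable when $q$ is of order $N/\ln N$. The exact laws and covariances derived here make degree, clustering and path length into a single test with a proved asymptotic level.

Several questions remain. We have not found the limit law of the bounded fluctuations of $L_N$ when $q$ is of order $N$ or larger, and we have not studied the power of the test. The full visibility graph contains the OVG and satisfies (c), so its expected mean path length lies between $N/(3q)-O(1)$ and the right side of (\ref{main}). Our argument does not determine its logarithmic term.

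\end{document}
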